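\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\mls}{\mathscr}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\QP}{\mls{QP}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Fl}{Fl}

\begin{document}

\title[Embeddings into smooth projective stacks]{Ample vector bundles and embeddings into smooth projective stacks}
\author{Claude}
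\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a finite type stack with finite diagonal over a noetherian ring carries an ample vector bundle if and only if it embeds into the base change of a GIT quotient stack of a linear representation that is smooth and proper over $\Z$. No tameness is assumed. In positive characteristic we prove that the ambient stack must sometimes be wild even when the given stack is tame. We also show that $H$-ample vector bundles are det-ample, answering a question of Bragg, Olsson and Webb.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Bragg, Olsson and Webb \cite{BOW} ask which stacks should play the role of projective space for stacks with finite stabilizers. Two features make projective space useful as a target for embeddings:
\begin{enumerate}
\item[(i)] it is smooth and proper over $\Z$;
\item[(ii)] it is the GIT quotient of a linear representation, so that maps to it are given by bundles and sections.
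\end{enumerate}

Weighted projective stacks have both features, and Abramovich and Hassett \cite{AH} use them as ambient spaces when the stabilizers are groups of roots of unity. For general stabilizers, each of the known embedding theorems gives up one of the two. Over a field of characteristic $0$, Kresch \cite[Theorem 5.3]{Kresch} embeds any separated Deligne--Mumford quotient stack with quasi-projective coarse space into a smooth proper Deligne--Mumford stack with projective coarse space. His ambient stack comes from Kirwan's blowups \cite{Kirwan}, which require characteristic $0$ and do not preserve (ii). Over a noetherian ring, \cite[Theorem 1.9]{BOW} embeds any tame stack with an ample vector bundle into a stack $\QP(V)$, the tame part of the stable quotient of a representation of $\GL_r$. This stack is in general only quasi-projective.

We show that (i) and (ii) can be had together, over every noetherian ring and without a tameness assumption. To our knowledge this is new even over $\mathbf C$.

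\subsection{Ample vector bundles}
Throughout, $R$ is a noetherian ring, $\mls X$ is an algebraic stack of finite type over $R$ with finite diagonal, and $\pi:\mls X\to X$ is its coarse moduli space. The following definitions are made for tame stacks in \cite[Definition 1.3]{BOW}, and we use them in general.

\begin{defn}
A vector bundle $\mls E$ on $\mls X$ is \emph{faithful} if the stabilizer group scheme of each geometric point acts faithfully on the fiber of $\mls E$. A faithful bundle $\mls E$ is
\begin{enumerate}
\item[(i)] \emph{$H$-ample} if, for each coherent sheaf $\mls F$, the sheaf $\pi_*(\mls F\otimes S^n\mls E)$ is globally generated for all $n\gg0$;
\item[(ii)] \emph{det-ample} if a positive power of $\det\mls E$ is the pullback of an ample line bundle on $X$.
\end{enumerate}
\end{defn}

On a scheme (i) implies (ii), by Hartshorne \cite[2.6]{Hartshorne}; see \cite[\S1.1]{Langer} for arbitrary base schemes. For tame stacks the implication is proved in \cite{BOW} for line bundles and for generating bundles, and the general case is left open \cite[Remark 1.4]{BOW}. In Section \ref{S:ample} we settle it using resultants.

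\begin{thm}\label{T:Hdet}
Every $H$-ample vector bundle on $\mls X$ is det-ample.
\end{thm}

\subsection{Immersions into linear projective stacks}
Let $G$ be a finite product of general linear groups over $\Z$, let $A$ be a representation of $G$, viewed as an affine space over $\Z$, and let $\theta$ be a character of $G$. Write $A^s\subset A^{ss}\subset A$ for the stable and semistable loci with respect to $\theta$ (see \ref{P:GIT}).

\begin{defn}\label{D:linear}
If $A^{ss}=A^s$ and the only $G$-invariant functions on $A$ are the constants, we call $\mls P=[A^{ss}/G]$ a \emph{linear projective stack}.
\end{defn}

A linear projective stack is smooth and proper over $\Z$, has finite diagonal, and has projective coarse space. It carries a tautological vector bundle for each factor of $G$, and a line bundle $\mls O(\theta)$, a power of which descends to an ample line bundle on the coarse space. Grassmannians and weighted projective stacks are examples. Our main result is the following.

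\begin{thm}\label{T:main}
Let $\mls X$ be an algebraic stack of finite type with finite diagonal over a noetherian ring $R$. The following conditions are equivalent.
\begin{enumerate}
\item $X$ is quasi-projective over $R$, and $\mls X\simeq[Y/\GL_r]$ for some $R$-scheme $Y$ and some $r$.
\item $\mls X$ has an $H$-ample vector bundle.
\item $\mls X$ has a det-ample vector bundle.
\item There is an immersion $\mls X\hookrightarrow\mls P_R$ over $R$, where $\mls P$ is a linear projective stack.
\end{enumerate}
Given a det-ample bundle $\mls E$, the immersion can be chosen so that one of the tautological bundles restricts to $\mls E$ and $\mls O(\theta)$ restricts to a positive power of $\det\mls E$.
\end{thm}

As with the sequence $\mathbf P^1\subset\mathbf P^2\subset\cdots$, a single chain of ambient stacks serves for all $R$ and $\mls X$.

\begin{cor}\label{C:chain}
There is a sequence of closed immersions $\mls P_1\hookrightarrow\mls P_2\hookrightarrow\cdots$ of linear projective stacks with the following property. For every noetherian ring $R$, the stacks (resp.\ proper stacks) satisfying the conditions of Theorem \ref{T:main} are exactly the locally closed (resp.\ closed) substacks of the stacks $\mls P_{i,R}$.
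\end{cor}

\begin{rem}
It is noted in \cite[Remark 1.8]{BOW} that, in characteristic $0$, the stack $\QP(V)$ is proper if semistability agrees with stability and there are no nonconstant invariants. However, the representations constructed in \cite[\S4]{BOW} have a summand on which $\GL_r$ acts through a positive power of the determinant. The nonzero points of this summand are semistable and fixed by $\SL_r$. So for $r\geq2$ that construction always produces strictly semistable points.
\end{rem}

\begin{rem}
Seshadri \cite[\S5]{Ses72} observed that strictly semistable points can be removed by taking the product with a complete flag variety carrying a small generic polarization; see also \cite{DH,Thaddeus}. Applied directly, this device embeds the flag bundle of $\mls E$ rather than $\mls X$, and that flag bundle has no section if some stabilizer is a tame nonabelian group. We apply the device instead to flags $F_1\subset\dots\subset F_c$ in a large representation $W$ of $\GL_r$. The point is that $W$ and $c$ can be chosen so that every one-parameter subgroup of $\SL_r$ has fewer than $c$ independent invariants in $W$, while the bundle on $\mls X$ associated to $W$ has $c$ everywhere independent sections.
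\end{rem}

\subsection{Wild points of the ambient stack}
If $\mls X$ is tame, the immersion of Theorem \ref{T:main} lands in the open tame locus of $\mls P_R$. If $R$ is a $\mathbf Q$-algebra, this locus is all of $\mls P_R$. One might hope that $\mls P_R$ can always be chosen tame when $\mls X$ is. In Section \ref{S:wild} we show that this fails in every positive characteristic.

\begin{thm}\label{T:wild}
Let $k$ be an algebraically closed field of characteristic $p>0$. There is a smooth proper tame Deligne--Mumford stack $\mls X$ of dimension $1$ over $k$, satisfying the conditions of Theorem \ref{T:main}, with the following property. If $\mls P$ is a linear projective stack and there is a representable $k$-morphism $\mls X\to\mls P_k$, then $\mls P_k$ is not tame.
\end{thm}

We do not know whether, over a field, a tame smooth proper ambient stack can always be found if linearity is given up. Over $\Z$ it cannot (Remark \ref{R:S3}).

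\subsection{Conventions}
Vector bundles have constant positive rank. Tameness is meant in the sense of \cite{AOV}. A \emph{representation} is a finite free $\Z$-module $V$ with a left action, and we also write $V$ for the affine space with functor of points $B\mapsto V\otimes B$.

If $\mls E$ has rank $r$ and $V$ is a representation of $\GL_r$, then $V(\mls E)$ is the associated bundle, normalized so that the standard representation gives $\mls E$. Its sections are the equivariant maps to $V$ from the frame bundle $\underline{\mathrm{Isom}}(\mls E,\mls O^r)$. Thus $[V/\GL_r]$ classifies bundles $\mls E$ with a section of $V(\mls E)$.

We use the following facts about coarse spaces \cite{KM,Conrad}. The algebraic space $X$ is separated and of finite type over $R$, and its formation commutes with flat base change. The map $\pi$ is a proper quasi-finite homeomorphism, $\pi_*$ preserves coherence, and $\pi_*\mls O_{\mls X}=\mls O_X$. The functor $\pi_*$ need not be exact.

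\section{Flags and linear projective stacks}\label{S:flags}

\subsection{Motivation: binary quartics}
Let $\SL_2$ act on the space $W$ of binary quartics over $\mathbf C$, and consider flags $F_1\subset F_2\subset W$ with $\dim F_i=i$. If the diagonal torus fixes such a flag, it acts on $F_1$ and $F_2/F_1$ with distinct weights $a,b\in\{0,\pm2,\pm4\}$. Its weight on the ample line bundle $(\det F_1)^{-1}\otimes(\det F_2)^{-5}$ is $-a-5(a+b)\neq0$. Hence no semistable flag is fixed by a torus, and every semistable flag is stable. On the other hand, the quaternion group of order $8$ fixes both $x^2y^2$ and $x^4+y^4$, so it does fix a flag. This section generalizes the first observation, and Proposition \ref{P:sections} generalizes the second.

\subsection{Invariant theory over $\Z$}\label{P:GIT}
Let $G$ be a product of general linear groups, $A$ a representation and $\theta$ a character. Let $B_m$ be the module of functions $f$ on $A$ with $f(gv)=\theta(g)^mf(v)$, and put $B=\bigoplus_{m\geq0}B_m$. A geometric point $v$ of $A$ is \emph{semistable} if $f(v)\ne0$ for some $f\in B_m$ with $m>0$. It is \emph{stable} if in addition its stabilizer is finite and its orbit is closed in the semistable locus of its geometric fiber.

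We recall the following from \cite{Ses77,Alper} and \cite[Appendix B]{BOW}. Both notions agree with the ones defined in the geometric fibers, and they define open subschemes $A^s\subset A^{ss}$. The ring $B$ is finitely generated and $A^{ss}\to\Proj B$ is surjective. The stack $[A^s/G]$ has finite diagonal, and its coarse space is the image of $A^s$, which is open in $\Proj B$. These facts give the properties of linear projective stacks listed after Definition \ref{D:linear}.

We also use the numerical criterion \cite[Proposition 2.5]{King}. A geometric point $v$ is semistable (resp.\ stable) if and only if $\langle\theta,\lambda\rangle\geq0$ (resp.\ $>0$) for every nontrivial cocharacter $\lambda$ such that $\lim_{t\to0}\lambda(t)v$ exists.

\subsection{The construction}\label{P:construction}
We identify the cocharacters of the diagonal torus of $\GL_r$ with $\Z^r$. For a representation $W$ of $\GL_r$ and $\lambda\in\Z^r$, let $W^\lambda\subset W$ be the summand on which $\lambda$ has weight $0$.

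\begin{defn}
Let $c\geq1$. The pair $(W,c)$ is \emph{admissible} if $\rk W^\lambda<c$ for every nonzero $\lambda\in\Z^r$ with $\langle\det,\lambda\rangle=0$. A representation $U$ of $\GL_r$ is \emph{positive} if the scalar matrices act on it with strictly positive weights.
\end{defn}

Fix a positive representation $U$ and an admissible pair $(W,c)$. Let $U^s$ be the stable locus for the character $\det$. Let
\[
\Fl_c(U,W)\longrightarrow[U^s/\GL_r]
\]
be the bundle of flags of subbundles $\mls F_1\subset\dots\subset\mls F_c\subset W(\mls E)$ with $\rk\mls F_i=i$, where $\mls E$ is the tautological bundle. This morphism is representable and separated.

Put $F_i=\Z^i$ for $1\leq i\leq c$ and $F_{c+1}=W$, and set
\[
G=\GL_r\times\prod_{i=1}^c\GL(F_i),\qquad A=U\oplus\bigoplus_{i=1}^c\Hom(F_i,F_{i+1}).
\]
For an integer $q\geq2$ define the character
\[
\theta_q(g,g_1,\dots,g_c)=\det(g)^{q^c}\prod_{i=1}^c\det(g_i)^{-q^{i-1}}.
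\]

\begin{thm}\label{T:flags}
For $q\gg0$ the triple $(G,A,\theta_q)$ defines a linear projective stack, which contains $\Fl_c(U,W)$ as an open substack.
\end{thm}

We first express stability in terms of $\GL_r$ alone. Let $k$ be an algebraically closed field. A cocharacter $\lambda$ of $\GL_{r,k}$ grades $W_k$, and we write $W_k^{\geq a}$ for the sum of the pieces of weight at least $a$. A subspace $F\subset W_k$ inherits the filtration $F\cap W_k^{\geq a}$, and $\gr F$ is a graded subspace of $W_k$. Put
\[
\wt(F,\lambda)=\sum_a a\dim\gr^aF.
\]
Using a basis of $F$ adapted to the filtration, one sees that $\wt(F,\lambda)$ is the least $\lambda$-weight occurring in the Pl\"ucker vector of $F$ in $\bigwedge^{\dim F}W_k$.

Let $v=(u,\phi_1,\dots,\phi_c)\in A(k)$. If all the $\phi_i$ are injective, we regard the $F_{i,k}$ as a flag in $W_k$ and set
\begin{equation}\label{E:mu}
\mu(v,\lambda)=q^c\langle\det,\lambda\rangle-\sum_{i=1}^cq^{i-1}\wt(F_{i,k},\lambda).
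\end{equation}

\begin{lem}\label{L:criterion}
The point $v$ is semistable (resp.\ stable) if and only if all the $\phi_i$ are injective and $\mu(v,\lambda)\geq0$ (resp.\ $>0$) for every nontrivial cocharacter $\lambda$ of $\GL_{r,k}$ such that $\lim_{t\to0}\lambda(t)u$ exists.
\end{lem}

\begin{proof}
Suppose that $K=\ker\phi_i\neq0$. Consider the cocharacter of $\GL(F_{i,k})$ with weight $1$ on $K$ and weight $0$ on a complement. It has a limit at $v$ and pairs negatively with $\theta_q$, so $v$ is not semistable. We may therefore assume that the $\phi_i$ are injective.

A cocharacter $\tilde\lambda=(\lambda,\lambda_1,\dots,\lambda_c)$ of $G_k$ has a limit at $v$ exactly when $\lambda$ has a limit at $u$ and each $\phi_i$ respects the decreasing weight filtrations. In that case $F_{i,k}^{\geq a}\subset F_{i,k}\cap W_k^{\geq a}$ for all $a$. Hence $\langle\det,\lambda_i\rangle\leq\wt(F_{i,k},\lambda)$, and so
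\[
\langle\theta_q,\tilde\lambda\rangle\geq\mu(v,\lambda).
\]
For given $\lambda$, equality is attained by choosing $\lambda_i$ to split the filtration $F_{i,k}\cap W_k^{\geq a}$. Finally, if $\lambda$ is trivial then all weights of the $\lambda_i$ are at most $0$, so $\langle\theta_q,\tilde\lambda\rangle>0$ unless $\tilde\lambda$ is trivial. The lemma now follows from the numerical criterion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:flags}]
Consider the central cocharacter of $G$ that is the scalar $t$ in $\GL_r$ and the scalar $t^{i-b}$ in $\GL(F_i)$. For $b\gg0$ all its weights on $A$ are positive. So the invariant functions on $A$ are constant.

Next we choose $q$. Cut $\mathbf R^r$ by the coordinate hyperplanes, by the hyperplanes orthogonal to the weights of $U$, and by the hyperplanes orthogonal to the nonzero differences of two weights of $\bigwedge^iW$, for $1\leq i\leq c$. This gives a fan of strictly convex rational cones. Let $\Sigma\subset\Z^r$ be the finite set of primitive generators of its rays. Take $q\geq2$ larger than $|\langle\chi,\sigma\rangle|$ for all $\sigma\in\Sigma$ and all weights $\chi$ of these exterior powers. This choice does not involve a field.

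Let $v=(u,\phi_1,\dots,\phi_c)$ be a geometric point with all $\phi_i$ injective, and let $\sigma\in\Sigma$. We claim:
\begin{enumerate}
\item[(a)] if $\langle\det,\sigma\rangle>0$, then $\mu(v,\sigma)>0$;
\item[(b)] in all cases $\mu(v,\sigma)\neq0$.
\end{enumerate}
The integers $w_i=\wt(F_{i,k},\sigma)$ satisfy $|w_i|\leq q-1$, so $\sum_{i\leq j}q^{i-1}|w_i|<q^j$ for every $j$. This proves (a). It also shows that \eqref{E:mu} can vanish only if $\langle\det,\sigma\rangle=0$ and $w_1=\dots=w_c=0$. In that case the one-dimensional graded spaces $\gr F_{i,k}/\gr F_{i-1,k}$ all have weight $0$, where $F_0=0$. So $\gr F_{c,k}$ is a $c$-dimensional subspace of $W^\sigma_k$, contradicting admissibility. This proves (b).

Now assume that either $v$ is semistable or $u\in U^s$. We show that $v$ is stable. Let $\lambda$ be a nontrivial cocharacter of $\GL_{r,k}$ with a limit at $u$. After conjugating $\lambda$ and translating $v$ accordingly, we may assume $\lambda\in\Z^r$. Then $\lambda$ lies in the relative interior of a cone $\tau$ of the fan. Write $\lambda=\sum b_j\sigma_j$, where $b_j>0$ and the $\sigma_j\in\Sigma$ generate $\tau$.

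A weight of $U$ that is nonnegative on $\lambda$ is nonnegative on $\tau$. Hence each $\sigma_j$ has a limit at $u$. Similarly, among the weights occurring in the Pl\"ucker vector of $F_{i,k}$, one that is minimal on $\lambda$ is minimal on all of $\tau$. Therefore
\[
\mu(v,\lambda)=\sum b_j\,\mu(v,\sigma_j).
\]
If $v$ is semistable, each $\mu(v,\sigma_j)$ is positive by Lemma \ref{L:criterion} and (b). If $u\in U^s$, each is positive by (a). In both cases $\mu(v,\lambda)>0$, so $v$ is stable.

By Lemma \ref{L:criterion} the $\phi_i$ are injective at every semistable point, so we have shown that $A^{ss}=A^s$. We have also shown that this locus contains the open set where $u\in U^s$ and all $\phi_i$ are injective. The quotient of that open set by $G$ is $\Fl_c(U,W)$.
\end{proof}

\section{Ample vector bundles}\label{S:ample}

\subsection{Invariant forms}
We begin with two lemmas that replace the arguments of \cite[\S3]{BOW} relying on exactness of $\pi_*$. The first is well known.

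\begin{lem}\label{L:affine}
Let $\mls A$ be a quasi-coherent $\mls O_{\mls X}$-algebra of finite type. The coarse space of $\mls Y=\Spec_{\mls X}\mls A$ is $\Spec_X\pi_*\mls A$. In particular $\pi_*\mls A$ is of finite type, and $\pi_*$ takes finite $\mls A$-modules to finite $\pi_*\mls A$-modules.
\end{lem}

\begin{proof}
Let $Y$ be the coarse space of $\mls Y$. By \cite[Theorem 2.7]{EHKV} there is a finite surjection $Z\to\mls X$ from a scheme. Then $Z$ is finite over $X$, so $Z\times_{\mls X}\mls Y$ is affine over $X$. It is also finite and surjective over $Y$. By Chevalley's theorem \cite[III.4.1]{Knutson}, $Y$ is affine over $X$. The pushforward of $\mls O_Y$ to $X$ is $\pi_*\mls A$, which gives the first assertion. The others follow from the properties of the coarse space map $\mls Y\to Y$.
\end{proof}

In particular the frame bundle of a faithful vector bundle, which is an algebraic space, is affine over $X$.

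We regard sections of $S^n\mls E$ as forms of degree $n$ on $\mathbf P(\mls E)=\Proj_{\mls X}S^\bullet\mls E$.

\begin{lem}\label{L:forms}
Let $\mls E$ be a vector bundle on $\mls X$. For all sufficiently divisible $n>0$, the forms in the image of $\pi^*\pi_*S^n\mls E\to S^n\mls E$ have no common zero on $\mathbf P(\mls E)$. In particular, every line bundle on $\mls X$ has a positive power that descends to $X$.
\end{lem}

\begin{proof}
Let $\mls Z_n\subset\mathbf P(\mls E)$ be the closed set of common zeros in degree $n$. By Lemma \ref{L:affine}, the coarse space of $\Spec_{\mls X}S^\bullet\mls E$ is $\Spec_X\pi_*S^\bullet\mls E$. The zero section maps onto the vanishing locus of $\bigoplus_{n>0}\pi_*S^n\mls E$. Since a coarse space map is injective on points, no other point maps into this locus. Thus $\bigcap_n\mls Z_n=\emptyset$. As $\mls Z_{mn}\subset\mls Z_n$ and $\mathbf P(\mls E)$ is noetherian, $\mls Z_n$ is empty for $n$ sufficiently divisible.

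If $\mls E$ is a line bundle, it follows that $\mls E^{\otimes n}$ is trivial \'etale locally on $X$. Then $\pi_*\mls E^{\otimes n}$ is invertible and pulls back to $\mls E^{\otimes n}$.
\end{proof}

\subsection{Resultants}\label{P:res}
The resultant of $r$ forms of degree $d$ in $r$ variables is an integer polynomial in their coefficients \cite{Jouanolou}. Over an algebraically closed field it vanishes exactly when the forms have a common zero in $\mathbf P^{r-1}$. A linear substitution $g$ multiplies it by $\det(g)^{d^r}$. So if $\mls E$ has rank $r$, sections $f_1,\dots,f_r$ of $S^d\mls E$ have a resultant
\[
\mathrm{Res}(f_1,\dots,f_r)\in H^0\bigl(\mls X,(\det\mls E)^{\otimes d^r}\bigr).
\]

\begin{proof}[Proof of Theorem \ref{T:Hdet}]
Let $\mls E$ be $H$-ample of rank $r$. By Lemma \ref{L:forms} we can write $(\det\mls E)^{\otimes N}=\pi^*M$ with $N>0$. We show that the nonvanishing loci $X_s$ of sections $s$ of positive powers of $M$ form a basis for the topology of $X$.

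Let $\mls Z\subset\mls X$ be a closed substack with ideal $\mls J$, and let $\bar x$ be a geometric point outside $\mls Z$. Choose $n$ as in Lemma \ref{L:forms} and so large that $\pi_*(\mls J\otimes S^n\mls E)$ is globally generated. Let
\[
\mathfrak a\subset\bigoplus_{d\geq0}H^0(\mls X,S^d\mls E)
\]
be the homogeneous ideal generated by the image of $H^0(\mls X,\mls J\otimes S^n\mls E)$. Its elements vanish on $\mls Z$. Near $\pi(\bar x)$ we have $\pi_*(\mls J\otimes S^n\mls E)=\pi_*S^n\mls E$, so the elements of $\mathfrak a$ have no common zero on the fiber $\mathbf P(\mls E)_{\bar x}\simeq\mathbf P^{r-1}$.

By homogeneous prime avoidance we can successively choose homogeneous elements $f_1,\dots,f_r\in\mathfrak a$ such that $f_i$ does not vanish identically on any component of the zero locus of $f_1,\dots,f_{i-1}$ in this fiber. Then $f_1,\dots,f_r$ have no common zero in the fiber. Replacing them by powers, we may assume that they have the same degree $d$. The $N$th power of their resultant is a section $s$ of $M^{\otimes d^r}$ that vanishes on $\pi(\mls Z)$ and not at $\pi(\bar x)$. So the $X_s$ form a basis.

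It follows that the canonical map $X\to\Proj\bigoplus_{j\geq0}H^0(X,M^{\otimes j})$ is everywhere defined and injective on points. Being separated and of finite type, it is quasi-finite, so $X$ is a scheme \cite[Tag 0418]{Stacks}. Then $M$ is ample by \cite[Tag 01Q3]{Stacks}.
\end{proof}

The next statement extends part of \cite[\S3]{BOW} to wild stacks.

\begin{lem}\label{L:twist}
Let $\mls E$ be a faithful vector bundle on $\mls X$ and let $M$ be an ample line bundle on $X$. Then $\mls E\otimes\pi^*M^{\otimes m}$ is $H$-ample for $m\gg0$.
\end{lem}

\begin{proof}
Write $(j)$ for the twist by $M^{\otimes j}$, and put $\mls A_j=\pi_*S^j\mls E$. By Lemma \ref{L:affine} the algebra $\bigoplus\mls A_j$ is generated in bounded degree. Hence for $m\gg0$ all the sheaves $\mls A_j(jm)$ are globally generated. We show that $\mls E'=\mls E\otimes\pi^*M^{\otimes(m+1)}$ is then $H$-ample.

Let $\mls F$ be coherent and put $\mls N_j=\pi_*(\mls F\otimes S^j\mls E)$. By Lemma \ref{L:affine} the module $\bigoplus\mls N_j$ is generated in degrees at most some $j_0$. For $n\geq j_0$, the sheaf $\pi_*(\mls F\otimes S^n\mls E')=\mls N_n(nm+n)$ is therefore a quotient of
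\[
\bigoplus_{j\leq j_0}\mls N_j(jm+n)\otimes\mls A_{n-j}\bigl((n-j)m\bigr).
\]
This is globally generated for $n\gg0$.
\end{proof}

\section{Embeddings into linear projective stacks}\label{S:embed}

\subsection{Immersion into a stable locus}
Fix a det-ample bundle $\mls E$ of rank $r$ on $\mls X$. We first remove the tameness hypothesis from \cite[Theorem 4.4]{BOW}, and arrange for the representation to be defined over $\Z$. As there and in \cite{Kresch}, the method is to embed the frame bundle equivariantly.

\begin{prop}\label{P:stable}
There are a positive representation $U$ of $\GL_r$ and a section $u$ of $U(\mls E)$ such that $(\mls E,u)$ defines an immersion $\mls X\hookrightarrow[U^s/\GL_r]_R$.
\end{prop}

\begin{proof}
Choose $N>0$ such that $(\det\mls E)^{\otimes N}=\pi^*M$, where $M$ has finitely many sections $s_j$ whose nonvanishing loci are affine and cover $X$. Let $I$ be the frame bundle of $\mls E$, and regard the $s_j$ as functions on $I$. By Lemma \ref{L:affine}, the open subset $I_j$ where $s_j\neq0$ is an affine scheme of finite type over $R$. Its coordinate ring is $\mls O(I)[1/s_j]$.

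Choose finitely many functions on $I$ which, for each $j$, generate $\mls O(I_j)$ as an $R[s_j^{\pm1}]$-algebra. The module $\mls O(I)$ is a comodule over $\Z[\GL_r]$. So these functions lie in a subcomodule that is finitely generated over $\Z$, and this subcomodule is a quotient of a representation \cite[Propositions 2 and 3]{Serre}. Dualizing, we obtain a representation $U_0$ and an equivariant map $u_0:I\to U_0$ such that the chosen functions are pullbacks of linear functions on $U_0$. Set
\[
U=\bigoplus_j\Bigl({\det}^N\oplus\bigl(U_0\otimes{\det}^{Nm}\bigr)\Bigr),\qquad u=(s_j,\,s_j^mu_0)_j,
\]
with $m>0$ so large that $U$ is positive.

Let $z_j$ be the coordinate on the $j$th summand $\det^N$. The preimage under $u$ of $D(z_j)\subset U_R$ is $I_j$, and $I_j\to D(z_j)$ is a closed immersion by construction. So $u$ is a closed immersion of $I$ into $\bigcup_jD(z_j)$.

It remains to show that $u(y)$ is stable for each geometric point $y$ of $I$, say of $I_j$. Let $\lambda$ be a nontrivial cocharacter with a limit at $u(y)$. Since $s_j(y)\neq0$, we have $\langle\det,\lambda\rangle\geq0$. If equality held, the limit would lie in $D(z_j)$, hence in the closed subscheme $I_j$. It would be a point of $I$ fixed by $\lambda$, which is impossible because $\mls X=[I/\GL_r]$ has finite stabilizers.
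\end{proof}

\subsection{A section of the flag bundle}
To lift this immersion to a stack $\Fl_c(U,W)$ we need many everywhere independent sections of $W(\mls E)$. The following lemma produces such sections from a pointwise bound. It involves no general position argument, which is why it works over any ring.

\begin{lem}\label{L:amplify}
Let $\alpha:\mls O_{\mls X}^h\to\mls W$ be a map of vector bundles that has rank at least $e\geq1$ at every geometric point, and let $z<e$. Then there are positive integers $a$ and $c$ with $c>az$ such that $\mls W^{\oplus a}$ has a trivial subbundle of rank $c$.
\end{lem}

\begin{proof}
Let $t=(t_{ij})$ be an $h\times e$ matrix of indeterminates, and let $D=\bigoplus_lD_l$ be the graded ring $\Z[t_{ij}]$. Consider the composite
\[
\mls O_{\mls X}^e\otimes D\xrightarrow{\ t\ }\mls O_{\mls X}^h\otimes D\xrightarrow{\ \alpha\ }\mls W\otimes D.
\]
At a geometric point $\bar x$ it is given by the matrix of linear forms $\alpha(\bar x)t$. This matrix has rank $e$ for some value of $t$, so one of its $e\times e$ minors is a nonzero polynomial. The composite is therefore injective at $\bar x$. Its graded pieces
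\[
\mls O_{\mls X}^e\otimes D_l\longrightarrow\mls W\otimes D_{l+1}
\]
are thus inclusions of subbundles. Put $c=e\rk D_l$ and $a=\rk D_{l+1}$. Then $c/a=e(l+1)/(l+he)$, which exceeds $z$ for $l\gg0$.
\end{proof}

\begin{prop}\label{P:sections}
There is an admissible pair $(W,c)$ such that $W(\mls E)$ has a trivial subbundle of rank $c$.
\end{prop}

\begin{proof}
If $r=1$, every pair is admissible, and we take $W=\Z$ with trivial action and $c=1$. Assume $r\geq2$.

Choose $n$ as in Lemma \ref{L:forms}. Since $\mls E$ is det-ample, $\pi_*(S^n\mls E\otimes(\det\mls E)^{\otimes m})$ is a globally generated twist of $\pi_*S^n\mls E$ for a suitable $m>0$. So there are finitely many global sections $f_i$ of $S^n\mls E\otimes(\det\mls E)^{\otimes m}$ with no common zero on $\mathbf P(\mls E)$. For $b\geq1$ let
\[
W_b=S^{nb}(\Z^r)\otimes{\det}^{mb}.
\]
The monomials of degree $b$ in the $f_i$ define a map $\alpha:\mls O_{\mls X}^h\to W_b(\mls E)$.

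At a geometric point, the $f_i$ span a base point free linear system on $\mathbf P^{r-1}$. This system contains $r$ forms with no common zero. They define a finite map $\mathbf A^r\to\mathbf A^r$, so they are algebraically independent. Hence $\alpha$ has rank at least
\[
e=\binom{b+r-1}{r-1}
\]
at every geometric point.

On the other hand, let $\lambda=(\lambda_1,\dots,\lambda_r)\neq0$ with $\sum\lambda_i=0$. A basis of $W_b^\lambda$ is given by the monomials whose exponents satisfy $\sum a_i=nb$ and $\sum\lambda_ia_i=0$. Two of the $\lambda_i$ are different, so these equations determine the two corresponding exponents in terms of the others. Thus
\[
\rk W_b^\lambda\leq z:=(nb+1)^{r-2},
\]
and this bound does not depend on $\lambda$.

As polynomials in $b$, the numbers $e$ and $z$ have degrees $r-1$ and $r-2$. Fix $b$ with $z<e$. Lemma \ref{L:amplify} gives $a$ and $c>az$ such that $W_b(\mls E)^{\oplus a}$ has a trivial subbundle of rank $c$. The pair $(W_b^{\oplus a},c)$ is admissible.
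\end{proof}

We can now prove the main theorem and its corollary.

\begin{proof}[Proof of Theorem \ref{T:main}]
A presentation as in (1) gives a faithful vector bundle, so (1) implies (2) by Lemma \ref{L:twist}. That (2) implies (3) is Theorem \ref{T:Hdet}.

Assume (3), and let $\mls E$ be det-ample. Take $(U,u)$ from Proposition \ref{P:stable} and $(W,c)$ from Proposition \ref{P:sections}. Let $\mls P$ be the linear projective stack of Theorem \ref{T:flags}. The flag
\[
\mls O_{\mls X}\subset\mls O_{\mls X}^2\subset\dots\subset\mls O_{\mls X}^c\subset W(\mls E)
\]
lifts the immersion $\mls X\hookrightarrow[U^s/\GL_r]_R$ to a morphism $\mls X\to\Fl_c(U,W)_R$. This lift is a section of a separated representable morphism followed by a base change of the given immersion, so it is an immersion. Since $\Fl_c(U,W)$ is open in $\mls P$, we obtain (4). The tautological bundle of the factor $\GL_r$ restricts to $\mls E$, and the others restrict to trivial bundles. So $\mls O(\theta_q)$ restricts to $(\det\mls E)^{\otimes q^c}$, which proves the last assertion of the theorem.

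Finally assume (4), and let $P$ be the coarse space of $\mls P$. The induced map $X\to P_R$ is separated and quasi-finite, hence quasi-affine. So $X$ is quasi-projective over $R$. The direct sum of the tautological bundles restricts to a faithful bundle on $\mls X$. Its frame bundle $Y$ is affine over $X$ by Lemma \ref{L:affine}, so it is a scheme, and (1) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:chain}]
There are countably many triples $(G,A,\theta)$ up to isomorphism, so we can list the linear projective stacks as $\mls Q_1,\mls Q_2,\dots$. Put $\mls P_1=\mls Q_1$. Given $\mls P_i$, the stack $\mls P_i\sqcup\mls Q_{i+1}$ is proper over $\Z$ and has projective coarse space. It also has a faithful bundle, since the ranks on the two pieces can be made equal by adding trivial summands. By Lemma \ref{L:twist} and Theorem \ref{T:main} it embeds into a linear projective stack $\mls P_{i+1}$. An immersion of a proper stack into a separated stack is closed, so the corollary follows from Theorem \ref{T:main}.
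\end{proof}

\section{Wild stabilizers in the ambient stack}\label{S:wild}

\subsection{A gerbe over an elliptic curve}
Let $k$ be algebraically closed of characteristic $p>0$. Choose a prime $\ell\equiv1\pmod p$ and an element $a\in(\Z/\ell)^\times$ of order $p$, and let
\[
\Gamma=\langle g,h\mid g^\ell=h^p=1,\ hgh^{-1}=g^a\rangle.
\]
Let $C$ be an ordinary elliptic curve over $k$. Let $g$ act trivially on $C$, and let $h$ act as translation by a point of order $p$. Put $\mls X=[C/\Gamma]$.

This is a smooth proper Deligne--Mumford stack with projective coarse space. All its stabilizers are $\Z/\ell$, so it is tame. The regular representation of $\Gamma$ gives a faithful bundle, so $\mls X$ satisfies the conditions of Theorem \ref{T:main}.

\begin{proof}[Proof of Theorem \ref{T:wild}]
Let $\mls P=[A^{ss}/G]$ be a linear projective stack with a representable morphism $\mls X\to\mls P_k$, and suppose that $\mls P_k$ is tame.

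The tautological bundles pull back to $\Gamma$-equivariant bundles on $C$. The action of $g$ on their fibers at a point of $C$ gives an element $\gamma\in G(k)$ that fixes a point of $A^{ss}(k)$. By representability $\gamma$ has order $\ell$, and we may take it to be diagonal. The multiplicities of the eigenvalues of $g$ on each bundle are constant along $C$. Since $hgh^{-1}=g^a$, they are invariant under the permutation $\zeta\mapsto\zeta^a$ of the $\ell$th roots of unity. So there is an element $\nu\in G(k)$, a permutation matrix in each factor, with
\[
\nu\gamma\nu^{-1}=\gamma^a,\qquad\nu^p=1.
\]

Let $O$ be the ring of Witt vectors of $k$, and lift $\gamma$ to a diagonal element of order $\ell$ in $G(O)$. Let $Z\subset G_O$ be its centralizer, which is a product of general linear groups. Let $A^\gamma\subset A_O$ be the summand fixed by $\gamma$, and set
\[
\mls M=[(A^\gamma\cap A^{ss}_O)/Z].
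\]
This stack is smooth over $O$ with nonempty fibers. The conjugacy class $G_O/Z$ of $\gamma$ is closed in $G_O$, because it is the open and closed part of $\{x:x^\ell=1\}$ on which the eigenspaces have prescribed ranks. Hence $\mls M$ is a closed substack of the inertia stack of $\mls P_O$, namely the locus of automorphisms conjugate to $\gamma$. In particular $\mls M$ is finite over $\mls P_O$, so it is proper and tame.

The coarse space $M$ of $\mls M$ is therefore projective and flat over $O$, and its formation commutes with base change \cite[Corollary 3.3]{AOV}. Its geometric generic fiber is a unirational projective variety of characteristic $0$ with quotient singularities. These singularities are rational, so the structure sheaf of this fiber has no higher cohomology. By flatness,
\begin{equation}\label{E:chi}
\chi(M_k,\mls O_{M_k})=1.
\end{equation}

The element $\nu$ normalizes $\langle\gamma\rangle$. It therefore preserves $A^\gamma_k$ and normalizes $Z_k$, and so defines an action of $\Z/p$ on $M_k$. Suppose that this action were free, with quotient map $f$. The regular representation of $\Z/p$ is unipotent in characteristic $p$, so $f_*\mls O_{M_k}$ would be an iterated extension of $p$ copies of the structure sheaf. Then $p$ would divide $\chi(M_k,\mls O_{M_k})$, contrary to \eqref{E:chi}.

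So $\nu$ fixes a point of $M(k)$. That is, there are a semistable point $v\in A^\gamma(k)$ and an element $z\in Z(k)$ with $z\nu v=v$. Conjugation by $z\nu$ is an automorphism of order $p$ of $\langle\gamma\rangle$. Hence the finite group of $k$-points of the stabilizer of $v$ has order divisible by $p$. This stabilizer is then not linearly reductive, which contradicts the tameness of $\mls P_k$.
\end{proof}

\begin{rem}\label{R:S3}
Over $R=\Z$ there is a simpler obstruction, which uses neither linearity nor smoothness. Suppose that the tame stack $BS_3\times\Spec\Z[1/6]$ were immersed in a proper tame stack over $\Z$. Its point of characteristic $0$ would specialize to a point of characteristic $2$. By the local structure of tame stacks and of linearly reductive group schemes \cite[Theorem 3.2 and \S2]{AOV}, the group $S_3$ would then embed in an extension of a group of odd order by an abelian group. This is impossible, since the Sylow $2$-subgroups of $S_3$ are not normal.
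\end{rem}

\end{document}
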